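\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Hf{\operatorname{Hf}}
\newcommand\perm{\operatorname{perm}}
\newcommand\sgn{\operatorname{sgn}}

\title{A Short Proof of the Pfaffian--Hafnian Analogue\\ of Borchardt's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the identity
$$
\Pf \left( \frac{x_i - x_j}{(x_i + x_j)^2} \right)_{1 \le i, j \le 2n}
=
\prod_{1 \le i < j \le 2n} \frac{x_i - x_j}{x_i + x_j}
\cdot
\Hf \left( \frac{1}{x_i + x_j} \right)_{1 \le i, j \le 2n}
$$
of Ishikawa, Kawamuko and Okada, and of its variants.
The Pfaffian divided by the product has only simple poles, and its partial
fraction expansion is the row expansion of the Hafnian.
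\end{abstract}

\section{Introduction}

Cauchy's evaluation \cite{C} of $\det ( 1/(x_i+y_j) )$ has two classical
companions. One is C.~W.~Borchardt's identity \cite{B}
\begin{equation}
\det \left( \frac{1}{(x_i + y_j)^2} \right)_{1 \le i, j \le n}
=
\det \left( \frac{1}{x_i + y_j} \right)_{1 \le i, j \le n}
\cdot
\perm \left( \frac{1}{x_i + y_j} \right)_{1 \le i, j \le n},
\label{borch}
\end{equation}
where $\perm$ stands for the permanent. The other is I.~Schur's identity \cite{S}
\begin{equation}
\Pf \left( \frac{x_i - x_j}{x_i + x_j} \right)_{1 \le i, j \le 2n}
=
\prod_{1 \le i < j \le 2n} \frac{x_i - x_j}{x_i + x_j}.
\label{schur}
\end{equation}
M.~Ishikawa, H.~Kawamuko and S.~Okada \cite{IKO} found the following Pfaffian
counterparts of (\ref{borch}). The second of them was later applied to the zeros
of Gaussian power series \cite{MS}.

\begin{theorem}[{\cite[Theorem~1.1]{IKO}}]
\label{main-theorem}
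For every $n \ge 1$ and indeterminates $x_1, \dots, x_{2n}$,
\begin{gather}
\Pf \left( \frac{x_i - x_j}{(x_i + x_j)^2} \right)_{1 \le i, j \le 2n}
=
\prod_{1 \le i < j \le 2n} \frac{x_i - x_j}{x_i + x_j}
\cdot
\Hf \left( \frac{1}{x_i + x_j} \right)_{1 \le i, j \le 2n},
\label{main1}
\\
\Pf \left( \frac{x_i - x_j}{(1 - x_i x_j)^2} \right)_{1 \le i, j \le 2n}
=
\prod_{1 \le i < j \le 2n} \frac{x_i - x_j}{1 - x_i x_j}
\cdot
\Hf \left( \frac{1}{1 - x_i x_j} \right)_{1 \le i, j \le 2n}.
\label{main2}
\end{gather}
\end{theorem}

The Pfaffian of a skew-symmetric matrix $A$ and the Hafnian of a symmetric
matrix $B$ are
$$
\Pf A = \sum_M \sgn(M) \prod_{(i,j) \in M} a_{ij},
\qquad
\Hf B = \sum_M \prod_{(i,j) \in M} b_{ij}.
$$
Both sums run over the perfect matchings $M = \{ (i_1,j_1), \dots, (i_n,j_n) \}$
of the index set, written with $i_r < j_r$, and $\sgn(M)$ is the sign of the
permutation $i_1 j_1 \cdots i_n j_n$. For the empty matrix both sums equal $1$.

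The proof in \cite{IKO} reduces (\ref{main1}) to an equality of two rational
functions with double poles. Two Laurent coefficients are compared at each pole,
and the comparison of the second one rests on a further identity for Hafnians,
which has its own proof by residues. The identity (\ref{main1}) also arises from
the bosonization of the CKP hierarchy \cite{LOS} (see also
\cite[Appendix~A.1]{OST}).

The point of this note is that the double poles disappear if we first divide the
Pfaffian by the product. The division creates no new poles, because the Pfaffian
vanishes when two variables coincide. What remains is a single residue, which is
found by substitution. We need no auxiliary identity for Hafnians, and we use
neither (\ref{borch}) nor (\ref{schur}). The general method of determining a
function from its symmetry, its degree and a recursion at special points is well
known from the work of Korepin \cite{Ko} and Izergin \cite{Iz}, and Kuperberg
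\cite{Ku} applied it to Pfaffians. An induction on poles is also used for a
related determinant--Hafnian identity in \cite[Lemma~C.1]{R}.

Section~2 contains the whole proof of Theorem~\ref{main-theorem}.
Section~3 is a supplement on the more general identities of \cite{IKO}.

\section{Proof}

We use two standard consequences of the definitions. A Pfaffian changes sign when
two indices are interchanged, and there are expansions along the first row,
\begin{equation}
\Pf A = \sum_{k=2}^{2n} (-1)^k a_{1k} \Pf A^{1,k},
\qquad
\Hf B = \sum_{k=2}^{2n} b_{1k} \Hf B^{1,k}.
\label{row}
\end{equation}
The superscript means that the rows and columns $1$ and $k$ are deleted.
Likewise $x^{1,k}$ is the sequence $x = (x_1, \dots, x_{2n})$ with $x_1$ and $x_k$
deleted.

\begin{proof}[\bf Proof of (\ref{main1})]
Put
$$
P(x) = \Pf \left( \frac{x_i - x_j}{(x_i + x_j)^2} \right),
\qquad
S(x) = \prod_{i<j} \frac{x_i - x_j}{x_i + x_j},
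\qquad
R(x) = \frac{P(x)}{S(x)}.
$$
Both $P$ and $S$ are alternating, so $R$ is symmetric.

Consider these as rational functions of $x_1$ over $\mathbb{C}(x_2, \dots, x_{2n})$,
and let $k$ range over $2, \dots, 2n$. By (\ref{row}), $P$ vanishes at infinity,
and its poles lie among the points $-x_k$ and have order at most $2$. Being
alternating, $P$ also vanishes at the points $x_k$. The product $S$ has simple
poles at the points $-x_k$ and simple zeros at the points $x_k$, and it is finite
and nonzero everywhere else, including infinity. Hence $R$ vanishes at infinity
and is regular except for at most simple poles at the points $-x_k$. Thus
$$
R(x) = \sum_{k=2}^{2n} \frac{c_k}{x_1 + x_k}
$$
with $c_k$ independent of $x_1$. To find $c_2$, set $x_1 = -x_2$ in
$$
(x_1 + x_2) R(x)
=
\frac{(x_1 + x_2)^2 P(x)}{x_1 - x_2}
\cdot
\frac{1}{S(x^{1,2})}
\cdot
\prod_{j=3}^{2n} \frac{(x_j + x_1)(x_j + x_2)}{(x_j - x_1)(x_j - x_2)}.
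$$
The first factor becomes $P(x^{1,2})$, since only the term $k=2$ of (\ref{row})
survives, and each factor of the product over $j$ becomes $1$. So
$c_2 = R(x^{1,2})$, and by symmetry $c_k = R(x^{1,k})$ for all $k$. Therefore
$$
R(x) = \sum_{k=2}^{2n} \frac{1}{x_1 + x_k} \, R(x^{1,k}).
$$
By (\ref{row}), $\Hf ( 1/(x_i + x_j) )$ satisfies the same recursion. Both
functions are $1$ for $n = 0$, so they are equal for all $n$.
\end{proof}

\begin{proof}[\bf Proof of (\ref{main2})]
As in \cite[Section~3]{IKO}, we make a fractional linear substitution.
Apply (\ref{main1}) to $u_i = (1 + x_i)/(1 - x_i)$, for which
$$
\frac{u_i - u_j}{u_i + u_j} = \frac{x_i - x_j}{1 - x_i x_j},
\qquad
\frac{1}{u_i + u_j} = \frac{(1 - x_i)(1 - x_j)}{2} \cdot \frac{1}{1 - x_i x_j}.
$$
A perfect matching uses each index once, so the same factor
$2^{-n} \prod_{i=1}^{2n} (1 - x_i)$ comes out of the Pfaffian and of the Hafnian.
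Cancelling it gives (\ref{main2}).
\end{proof}

\section{Generalization}

Fix complex numbers $a$, $b$, $c$, not all zero, and put
$$
g_{ij} = a x_i x_j + b (x_i + x_j) + c.
$$
All matrices below are indexed by $1 \le i, j \le 2n$. The substitution just used
extends to the common generalization of (\ref{main1}) and (\ref{main2}).

\begin{theorem}[{\cite[Theorem~3.2]{IKO}}]
With the convention $0^0 = 1$,
\begin{equation}
\Pf \left( \frac{x_i - x_j}{g_{ij}^2} \right)
=
(b^2 - ac)^{n(n-1)}
\prod_{1 \le i < j \le 2n} \frac{x_i - x_j}{g_{ij}}
\cdot
\Hf \left( \frac{1}{g_{ij}} \right).
\label{main3}
\end{equation}
\end{theorem}

\begin{proof}[\bf Proof]
After clearing denominators both sides are polynomials in $a$, $b$, $c$, so we may
assume $b^2 \neq ac$. Write $a t^2 + 2 b t + c = 2 (\alpha t + \beta)(\gamma t + \delta)$
and $D = \alpha \delta - \beta \gamma$, so that $D^2 = b^2 - ac$. For
$w_i = \gamma x_i + \delta$ and $u_i = (\alpha x_i + \beta)/w_i$ we have
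$$
u_i - u_j = \frac{D (x_i - x_j)}{w_i w_j},
\qquad
u_i + u_j = \frac{g_{ij}}{w_i w_j}.
$$
Apply (\ref{main1}) to the $u_i$ and divide by $D^n w_1 \cdots w_{2n}$. The power
of $D$ left on the right hand side is $D^{n(2n-1)-n} = (b^2 - ac)^{n(n-1)}$.
\end{proof}

In \cite{IKO}, the identity (\ref{main3}) is combined with Knuth's extension
\cite{Kn} of (\ref{schur}) to give the product formula below, which has exactly
the shape of (\ref{borch}). This form can be proved directly from the definitions,
without induction and independently of Section~2. We sort the terms by their
common factors, as is done for (\ref{borch}) in \cite{CAAM}; see also \cite{CL}
for an elementary treatment of the determinant case.

\begin{theorem}[{\cite[Section~3]{IKO}}]
We have
\begin{equation}
\Pf \left( \frac{x_i - x_j}{g_{ij}^2} \right)
=
\Pf \left( \frac{x_i - x_j}{g_{ij}} \right)
\cdot
\Hf \left( \frac{1}{g_{ij}} \right).
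\label{product}
\end{equation}
\end{theorem}

\begin{proof}[\bf Proof]
The right hand side is the sum of
$$
w(M,N) = \sgn(M) \prod_{(i,j) \in M} \frac{x_i - x_j}{g_{ij}}
\prod_{(i,j) \in N} \frac{1}{g_{ij}}
$$
over all pairs $(M,N)$ of perfect matchings. The terms with $M = N$ give the left
hand side. Group the other terms according to $C = M \cap N$. Fix $C$, and let $I$
be the set of the $m > 0$ indices not covered by $C$. Listing the pairs of $C$
first, we see that $\sgn(M)/\sgn(M \setminus C)$ depends only on $C$. So the sum of
this group is a multiple of $T = \sum w(M',N')$, where $M'$ and $N'$ run over the
perfect matchings of $I$ with $M' \cap N' = \emptyset$.

Interchanging two of the variables $x_i$, $i \in I$, sends $w(M',N')$ to
$-w(\tau M', \tau N')$, where $\tau$ is the corresponding transposition. Hence,
with all indices in $I$ and $i<j$ throughout,
\begin{equation}
T \cdot \prod_{i<j} g_{ij}
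=
\sum_{M' \cap N' = \emptyset} \sgn(M')
\prod_{(i,j) \in M'} (x_i - x_j)
\prod_{(i,j) \notin M' \cup N'} g_{ij}
\label{cancel}
\end{equation}
is an alternating polynomial in $m$ variables. Every summand has degree at most
$1 + (m-3) = m-2$ in each variable, so in every monomial two variables have the
same exponent. Such a monomial has coefficient $0$ in an alternating polynomial.
Thus $T = 0$.
\end{proof}

The paper \cite{IKO} ends by asking for a bijective proof, of the kind that
Singer \cite{Si} gave for (\ref{borch}) by sign-reversing involutions. For the
form (\ref{product}), the last step above provides such an involution. A term in
the full expansion of (\ref{cancel}) consists of $M'$, $N'$ and the choice of one
summand from each factor. Relabel these data by transposing the lexicographically
first pair of indices whose variables have equal exponents. This preserves the
monomial, so it is an involution, and it reverses the sign of the term.

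\end{document}
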